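\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\,\mathrm{Im}\,}
\newcommand{\eV}{\,\mathrm{eV}}
\newcommand{\MeV}{\,\mathrm{MeV}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\mm}{\mathsf{m}}

\begin{document}

\begin{center}
{\Large\bf $\beta$-Decay beyond the Endpoint for a Tachyonic Neutrino:\\[1mm]
Covariant Spectrum and a Sub-meV Mass Limit}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\em
We obtain the $\beta$-decay spectrum in the local field theory of a tachyonic neutrino, in closed form, with recoil, and on both sides of the endpoint. The excess that Chang found at the tritium endpoint is the start of a power-law tail, which no Lorentz covariant tempered propagator can remove. If the transient modes are counted as decays, as they must be for the excess to exist, then a proton at rest emits positrons. Super-Kamiokande data then limit the effective tachyonic mass to $4\times10^{-4}$ eV, three orders of magnitude below the reach of tritium experiments, and at most one mass eigenstate can be tachyonic.
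\end{abstract}

\section{Introduction}

The KATRIN fit to 259 days of tritium $\beta$-decay data \cite{KATRIN} has a negative central value,
\begin{equation}
 m_\beta^2=-0.14^{+0.13}_{-0.15}\eV^2 . \label{katrin}
\end{equation}
This is consistent with zero, but it leaves room for a tachyonic mass of several tenths of an eV. The limits on such a mass from the microwave background, about $0.33\eV$ \cite{DM}, and from the survival of PeV neutrinos, $0.6$ to $0.8\eV$ \cite{RC}, are of the same size.

The tachyonic neutrino of Chodos, Hauser and Kosteleck\'y \cite{CHK} was quantized as a local field by Chang \cite{Chang1}. Locality requires transient modes, whose momenta lie below the tachyonic mass $m$. In ref.~\cite{Chang2} Chang computed their contribution to the survival amplitude of tritium and found an excess of electrons, of width about $m$, around the endpoint. That calculation is for one flavor, one choice of propagator and a pure $V-A$ nuclear current, and it neglects recoil in the neutrino integration. We remove these four restrictions.

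We write $P'$ and $M'$ for the momentum and mass of the parent, $P$ and $M$ for the daughter, $p$ and $E$ for the momentum and total energy of the electron, and $q$ for the neutrino momentum. The metric is $(+,-,-,-)$. The distance from the endpoint is
\begin{equation}
 x=E_{max}-E,\qquad E_{max}=\frac{M'^2+m_e^2-M^2-m^2}{2M'} .
\end{equation}
Our main formula is eq.~(\ref{main}). For a heavy parent it gives the last line of the comparison
\begin{align}
 dN/dx\ \text{(normal, mass $m$)}&\ \propto\ x\sqrt{x^2-m^2}\;\theta(x-m),\\
 dN/dx\ \text{(spacelike modes only)}&\ \propto\ x\sqrt{x^2+m^2}\;\theta(x), \label{chodos}\\
 dN/dx\ \text{(local field)}&\ \propto\ F(x)\equiv\tfrac14\bigl(x+\sqrt{x^2+m^2}\,\bigr)^2 . \label{F}
\end{align}
The function $F$ is analytic at $x=0$ and falls only as $m^4/16x^2$ for $x\to-\infty$. We prove that no covariant tempered propagator makes the spectrum terminate. Since eq.~(\ref{main}) holds tens of MeV beyond the endpoint, we can apply it to $p\to n\,e^+\nu$. Published data then give
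\begin{equation}
 \mu_e\equiv\Bigl(\sum_{j\ \rm tachyonic}|U_{ej}|^2m_j^4\Bigr)^{1/4}<4\times10^{-4}\eV , \label{bound}
\end{equation}
where $U$ is the lepton mixing matrix.

We take one physical assumption from ref.~\cite{Chang2}: the damping rate of the survival amplitude, resolved in the electron energy, is the rate at which electrons are counted. We call this the counting rule. Our formulas for the damping rate do not depend on it. The limit (\ref{bound}) does, and so does the endpoint excess itself.

\section{Background}

Most calculations of the tachyonic spectrum keep only real spacelike momenta \cite{CHK,CR,Schwartz}. The most complete is that of Rembieli\'nski, Caban and Ciborowski \cite{RCC}, who use a preferred frame. Those spectra terminate, at the price of a field that lacks the modes with $|\vec q\,|<m$ and is therefore not local. With spacelike neutrinos a proton can $\beta$-decay once it moves fast enough \cite{CKPG,Ehrlich}. The process studied here is different, since it has no threshold and occurs at rest.

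The covariant propagator containing all momenta goes back to Dhar and Sudarshan \cite{DS}. Apart from ref.~\cite{Chang2}, the work closest to ours is that of Jod{\l}owski \cite{Jod1}. He used a Feynman parameter to show that this propagator gives a scalar self-energy an imaginary part below threshold. He concluded that either the theory is inconsistent or any particle coupled to the tachyon is unstable. We use the same device in Section 5. What we add is the identification of this effect with Chang's excess, the differential spectrum for spin $\frac12$, its extension to every covariant tempered propagator, and the experimental limit.

The invariant Green functions of a scalar tachyon are compared in ref.~\cite{Jod2}. The retarded one grows exponentially. Stability arguments based on this growth \cite{KZ} concern a different boundary condition from Chang's, in which the growing modes drop out.

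\section{Field Theory with Three Flavors}

Let $\psi_L$ denote the three active fields. Let $\chi$ denote any number of right-handed sterile fields, with metric $\eta={\rm diag}(\pm1)$. We take
\begin{equation}
 L=\psi_L^\dagger\, i\bar\sigma\cdot\partial\,\psi_L+\chi^\dagger\eta\, i\sigma\cdot\partial\,\chi
 -\psi_L^\dagger\mm\chi-\chi^\dagger\mm^\dagger\psi_L .
\end{equation}
For one flavor and $\eta=-1$ this is the model of refs.~\cite{Chang1,Chang2}, with $\chi$ the conjugate of their $\psi'_L$.

Let $S$ and $S'$ be the Fourier transforms of $T\psi_L\psi_L^\dagger$ and $T\chi\psi_L^\dagger$, taken between the in and out vacua. The field equations and canonical anticommutators give $\bar\sigma\cdot q\,S-\mm S'=i$ and $\sigma\cdot q\,S'=\eta\mm^\dagger S$. Hence
\begin{equation}
 (q^2-\mm\eta\mm^\dagger)\,S=i\sigma\cdot q , \label{green}
\end{equation}
and likewise with the bracket on the right of $S$. The matrix $\mm\eta\mm^\dagger$ is hermitian, so it equals $U\,{\rm diag}(s_j)\,U^\dagger$ with $U$ unitary. An eigenstate is tachyonic if $s_j=-m_j^2<0$.

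Oscillations require distinct $s_j$. An off-diagonal element of $S$ in the mass basis is annihilated by both $q^2-s_j$ and $q^2-s_k$, so it vanishes. The decay rate is linear in $S_{ee}$, and therefore
\begin{equation}
 d\Gamma=\sum_j|U_{ej}|^2\,d\Gamma_j . \label{mix}
\end{equation}
The weights are non-negative in spite of the indefinite metric. Eigenstates with $s_j\ge0$ are quantized as usual and contribute nothing beyond their endpoints. It is thus enough to study one tachyonic eigenstate, of mass $m$.

\section{Covariant Propagators}

Chang's quantization \cite{Chang1} gives $S=i\sigma\cdot q/(q^2+m^2+i0)$. Each mode has time dependence $e^{-i\omega|t|}$, where
\begin{equation}
 \omega=\begin{cases}\sqrt{\vec q^{\,2}-m^2}, & |\vec q\,|>m,\\
 -i\kappa\equiv-i\sqrt{m^2-\vec q^{\,2}}, & |\vec q\,|<m .\end{cases} \label{omega}
\end{equation}

To see how much another quantization could change this, write $S=i\sigma_\mu V^\mu$. Assume only that $V^\mu$ is a tempered distribution, is covariant under proper orthochronous Lorentz transformations, and solves eq.~(\ref{green}). Temperedness excludes exponential growth in time, for which the integral defining a decay rate would not exist. Then
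\begin{equation}
 V^\mu=q^\mu\left[\frac1{q^2+m^2+i0}+2\pi i\lambda\,\delta(q^2+m^2)\right] \label{lambda}
\end{equation}
for a single complex constant $\lambda$.

The proof is the standard orbit argument for invariant distributions \cite{Methee}. The difference of two solutions is annihilated by $q^2+m^2$. The gradient of $q^2+m^2$ does not vanish on the hyperboloid $q^2=-m^2$, so the difference is $u^\mu(q)\,\delta(q^2+m^2)$, with $u^\mu$ a covariant distribution on the hyperboloid. This surface has one sheet, and the group acts transitively on it. Hence $u^\mu$ is smooth and is fixed by its value at one point $q$. That value is invariant under the little group $SO(2,1)$ of $q$, so it is a multiple of $q^\mu$. This proves eq.~(\ref{lambda}).

Chang's propagator has $\lambda=0$, and the principal value has $\lambda=\frac12$. We set $\lambda=0$ now and return to the general case in Section 6.

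\section{Covariant $\beta$-decay spectrum}

For a transition $A\to B$ between spin-$\frac12$ states we use
\begin{equation}
 H_{int}=\frac{G}{\sqrt2}\;\bar\psi_B\gamma^\mu(1-g\gamma_5)\psi_A\;\bar\psi_e\gamma_\mu(1-\gamma_5)\psi_\nu+h.c.,
\end{equation}
with $G=G_F|V_{ud}|$. Coulomb corrections are omitted, as in ref.~\cite{Chang2}. The spin-averaged trace is the usual one \cite{exact},
\begin{equation}
 N(q,P)=16G^2\bigl[c_1(P'\!\cdot q)(P\cdot p)+c_2(P'\!\cdot p)(P\cdot q)+c_3MM'\,p\cdot q\bigr]. \label{N}
\end{equation}
For electron emission $c_1=(1+g)^2$, $c_2=(1-g)^2$ and $c_3=g^2-1$. For positron emission $c_1$ and $c_2$ are exchanged. In both cases $c_1+c_2+c_3=1+3g^2$.

At second order the squared survival amplitude decays at the rate
\[
 \Gamma=2\,{\rm Re}\int_0^\infty dt\,\av{H_{int}(t)H_{int}(0)} ,
\]
with the vacuum graphs divided out. We select the intermediate states that contain the daughter and an electron of energy $E$. Put $W=P'-p$, $\vec P=\vec W-\vec q$ and $P_0=(\vec P^2+M^2)^{1/2}$. The time integral gives $i/(W_0-P_0-\omega+i0)$, so in the parent rest frame
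\begin{equation}
 \frac{d\Gamma}{dE}=\frac{|\vec p\,|}{8\pi^2M'}\,I_+ , \label{rule}
\end{equation}
where
\begin{equation}
 I_\pm=2\im\int\frac{d^3q}{(2\pi)^3\,4\omega P_0}\;\frac{N_\pm}{P_0+\omega\mp W_0-i0} \label{Ipm}
\end{equation}
and $N_\pm$ is $N$ evaluated at the four-momenta $(\pm\omega,\vec q\,)$ and $(\pm P_0,\vec P)$.

For electron emission with $g=1$, the ratio $N_+/\omega$ is real. Eq.~(\ref{rule}) is then exactly the sum of the delta function and the Breit--Wigner term of ref.~\cite{Chang2}. In general $N_+/\omega$ is complex for transient modes, and the real part of the energy denominator contributes as well.

We evaluate $I_+$ by completing it to the Lorentz invariant
\begin{equation}
 \av N=2\im\left[-i\int\frac{d^4q}{(2\pi)^4}\,
 \frac{N(q,W-q)}{(q^2+m^2+i0)\,((W-q)^2-M^2+i0)}\right]. \label{loop}
\end{equation}
In dimensional regularization the divergence of the square bracket is a real polynomial, so $\av N$ is finite. Since $N$ is at most linear in each argument, we may apply to both propagators the identity
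\[
 \frac{n(z)}{z^2-\omega^2}=\frac1{2\omega}\left[\frac{n(\omega)}{z-\omega}-\frac{n(-\omega)}{z+\omega}\right]\qquad(\deg n\le1).
\]
By eq.~(\ref{omega}), the pole $q_0=\omega$ lies below the contour for every $\vec q$. The two cross terms therefore have both poles on one side and vanish. The other two give
\begin{equation}
 \av N=I_++I_- .
\end{equation}

The added term $I_-$ is negligible when $E$, $|x|$ and $m$ are small compared with $M$. Its denominator is $Y+\omega$, with $Y=P_0+W_0\simeq2M$, so only transient modes contribute. Write $N_-=-n_0\omega-\vec n\cdot\vec q$. Then
\begin{equation}
 \im\frac{N_-}{\omega(Y+\omega)}=-\frac{n_0\kappa+Y\,\vec n\cdot\vec q/\kappa}{Y^2+\kappa^2}.
\end{equation}
Here $n_\mu=O(G^2M^2E)$, and $n_\mu$, $Y$ and $P_0$ vary with $\vec q$ on the scale $M$. The leading part of the second term is odd in $\vec q$ and drops out. Over the ball $|\vec q\,|<m$ we have $\int\kappa\,d^3q=\pi^2m^4/4$ and $\int\vec q^{\,2}\kappa^{-1}d^3q=3\pi^2m^4/4$. Hence $I_-=O(G^2Em^4/M)$. We find below that $\av N$ is of order $G^2ME\,F(x)$, and $F(x)\ge m^4/[16(x^2+m^2)]$. Thus
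\begin{equation}
 I_+=\av N\left[1+O\!\left(\frac{x^2+m^2}{M^2}\right)\right]. \label{error}
\end{equation}
The correction is of order $10^{-19}$ within an eV of the tritium endpoint, and $10^{-3}$ for a proton at $|x|=30\MeV$.

The invariant $\av N$ can be found exactly. We take $W$ future timelike, which covers electron energies up to $M'/2$. Combine the denominators in eq.~(\ref{loop}) with weights $1-a$ and $a$, and put $q=l+aW$. The denominator becomes $(l^2+D(a)+i0)^2$, where
\begin{equation}
 D(a)=m^2+2M'x\,a-W^2a^2
\end{equation}
and we used $W^2-M^2-m^2=2M'x$. The $l$ integration turns the square bracket into $-(16\pi^2)^{-1}\int_0^1da\,N\ln(-D-i0)$ plus real terms, with $l^\mu\to0$ and $l^\mu l^\nu\to-\frac12g^{\mu\nu}D$ in $N$. Therefore
\begin{equation}
 \av N=\frac1{8\pi}\int_0^1da\;\theta(D(a))\,N . \label{param}
\end{equation}

For a normal mass, $D$ is negative at both ends of the interval, and eq.~(\ref{param}) is the ordinary two-body phase space with its threshold. For a tachyon, $D(0)=m^2>0$ while $D(1)=-M^2<0$. So for \emph{every} $x$ there is exactly one root in $(0,1)$,
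\begin{equation}
 \alpha=\frac{M'x+\sqrt{M'^2x^2+m^2W^2}}{W^2}, \label{alpha}
\end{equation}
and the integral runs over $0<a<\alpha$. The condition $D(\alpha)=0$ gives $\int_0^\alpha D\,da=\frac12m^2\alpha+\frac16W^2\alpha^3$. With $P=(1-a)W-l$ we obtain
\begin{align}
 8\pi\av{q^\mu}&=\frac{\alpha^2}2\,W^\mu, \label{vec}\\
 8\pi\av{q^\mu P^\nu}&=\Bigl(\frac{\alpha^2}2-\frac{\alpha^3}3\Bigr)W^\mu W^\nu
 +\Bigl(\frac{m^2\alpha}4+\frac{W^2\alpha^3}{12}\Bigr)g^{\mu\nu}.
\end{align}
Inserting these in eq.~(\ref{N}) gives the spectrum, with no approximation other than eq.~(\ref{error}):
\begin{equation}
\boxed{\begin{aligned}
 \frac{d\Gamma}{dE}=\frac{G^2|\vec p\,|}{4\pi^3M'}\Bigl\{\,
 &c_1\Bigl[\Bigl(\frac{\alpha^2}2-\frac{\alpha^3}3\Bigr)(P'\!\cdot W)(p\cdot W)
 +\Bigl(\frac{m^2\alpha}4+\frac{W^2\alpha^3}{12}\Bigr)P'\!\cdot p\Bigr]\\
 &+c_2\Bigl(\frac{W^2\alpha^2}2+m^2\alpha\Bigr)P'\!\cdot p
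 +c_3MM'\,\frac{\alpha^2}2\;p\cdot W\Bigr\}.
\end{aligned}} \label{main}
\end{equation}
The invariants are
\[
 P'\!\cdot p=M'E,\quad P'\!\cdot W=M'(M'-E),\quad p\cdot W=M'E-m_e^2,\quad W^2=M'^2-2M'E+m_e^2 .
\]
All four are positive and $0<\alpha<1$. For $g\ge1$ the rate is therefore strictly positive whenever $\vec p\ne0$, even if the parent is lighter than the daughter.

As a check, take $g=1$ and $m,m_e,M\to0$. Then $\alpha\to1$, and eq.~(\ref{main}) becomes the Michel spectrum $G^2M'E^2(3M'-4E)/12\pi^3$.

\section{Tritium $\beta$-decay endpoint}

For a heavy parent $M\alpha\to x+\sqrt{x^2+m^2}$, and eq.~(\ref{main}) reduces to
\begin{equation}
 \frac{d\Gamma}{dE}=\frac{G^2(1+3g^2)}{2\pi^3}\,|\vec p\,|E\,F(x)\left[1+O\!\left(\frac{E+|x|+m}{M}\right)\right]. \label{heavy}
\end{equation}
The Kurie function $K=\sqrt F$ obeys $K(K-x)=m^2/4$, so the Kurie plot is one branch of a hyperbola.

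This limit contains the result of ref.~\cite{Chang2}, which provides a second check. With $s=\sqrt{x^2+m^2}$, the shape factor given there is
\begin{equation}
 xs\,\theta(x)+\frac{m^2}4-\frac{m^4|x|}{2(s-|x|)(2x^2+m^2+2|x|s)} . \label{chang}
\end{equation}
Now $2x^2+m^2+2|x|s=(s+|x|)^2$ and $(s+|x|)(s-|x|)=m^2$. The last two terms, which are the transient part, thus add up to $\frac14(s-|x|)^2=F(-|x|)$. Since $F(x)-F(-x)=xs$, expression (\ref{chang}) equals $F(x)$ for both signs of $x$.

Substituting $x=m\sinh u$ gives the area under the transient part,
\begin{equation}
 \int_{-\infty}^\infty F(-|x|)\,dx=\frac{m^3}2\int_0^\infty e^{-2u}\cosh u\,du=\frac{m^3}3 . \label{area}
\end{equation}
For $g=1$ the excess rate near the endpoint is therefore $2G^2|\vec p\,|Em^3/3\pi^3$. (Ref.~\cite{Chang2} prints $\pi^2$ here.) It equals the rate in the last interval of length $m$ of a massless spectrum.

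We now restore the parameter $\lambda$ of eq.~(\ref{lambda}). For a heavy parent the spectrum is proportional to $\av{q^0}$ in the rest frame of $W$. Put $w=\sqrt{W^2}$ and $y=M'x/w\simeq x$. In that frame eq.~(\ref{vec}) reads $\av{q^0}=F(y)/4\pi w$. On the hyperboloid, $(W-q)^2-M^2=2w(y-q_0)$, and $\int d^3q\,\delta(q^2+m^2)=2\pi\sqrt{q_0^2+m^2}$. The delta function in eq.~(\ref{lambda}) therefore adds to $\av{q^0}$ the term
\begin{equation}
 \frac1{4\pi^2w}\int_{-\infty}^\infty dq_0\;q_0\sqrt{q_0^2+m^2}\;\im\frac{\lambda}{y-q_0+i0}.
\end{equation}
At both ends the integrand behaves as $-|q_0|\im\lambda$, so a finite rate requires real $\lambda$. The most general shape factor is then
\begin{equation}
 F_\lambda(x)=F(x)-\lambda\,x\sqrt{x^2+m^2}=(1-\lambda)F(x)+\lambda F(-x).
\end{equation}
At a distance $\varepsilon=-x>0$ beyond the endpoint,
\begin{equation}
 F_\lambda(-\varepsilon)=\varepsilon\sqrt{\varepsilon^2+m^2}\;[\,r(\varepsilon)+\lambda\,],\qquad
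 r(\varepsilon)=\frac{F(-\varepsilon)}{\varepsilon\sqrt{\varepsilon^2+m^2}} .
\end{equation}
The function $r$ is strictly decreasing, so $F_\lambda(-\varepsilon)$ has at most one zero. Hence \emph{no covariant tempered propagator gives a spectrum that terminates}. In particular, none gives eq.~(\ref{chodos}).

Nor can the tail be appreciably reduced. If the rate is non-negative at some distance $\Lambda$ beyond the endpoint, then $\lambda\ge-r(\Lambda)$. For $m\ll\varepsilon<\Lambda$ it follows that
\begin{equation}
 F_\lambda(-\varepsilon)\ \ge\ F(-\varepsilon)\left[1-\frac{r(\Lambda)}{r(\varepsilon)}\right]
 \simeq\frac{m^4}{16\varepsilon^2}\left(1-\frac{\varepsilon^4}{\Lambda^4}\right). \label{floor}
\end{equation}

\section{Proton $\beta$-decay at rest}

Take the parent to be a proton and the daughter a neutron. Then $E_{max}=-1.29\MeV$, and the whole positron spectrum lies beyond the endpoint, at $\varepsilon=E+1.29\MeV$. Eq.~(\ref{alpha}) gives $\alpha=m^2/2M'\varepsilon$, up to relative order $m^2/\varepsilon^2$. We insert this in eq.~(\ref{main}), drop terms of relative order $m_e^2/M'E$, and sum over eigenstates with eq.~(\ref{mix}):
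\begin{equation}
 \frac{d\Gamma_p}{dE}=\sigma_0(E)\,\Phi(\varepsilon)\,(1+\delta), \label{proton}
\end{equation}
where
\begin{gather}
 \sigma_0=\frac{G^2(1+3g^2)}{\pi}\,|\vec p\,|E,\qquad
 \Phi(\varepsilon)=\frac{\mu_e^4}{32\pi^2\varepsilon^2},\\
 \delta=\frac{c_1(\varepsilon-E)+c_2(4\varepsilon-2E)+c_3(M-M')}{(1+3g^2)M'} .
\end{gather}
With $g=1.275$, every term in $\delta$ is positive.

Weak magnetism increases the rate further. At order $1/M$ it multiplies the spin part of the vector current by $\mu_V=4.71$. At that order this part enters the spin average only through its interference with the axial current, so $c_{1,2}$ become $1+g^2\mp2g\mu_V$. The numerator of $\delta$ gains $2g(\mu_V-1)(3\varepsilon-E)>0$. Setting $\delta=0$ is therefore conservative.

The factor $\sigma_0$ is the lowest-order cross section for $\bar\nu_ep\to ne^+$ at neutrino energy $\varepsilon$. Hydrogen thus behaves as if it were exposed to an antineutrino flux
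\begin{equation}
 \Phi(\varepsilon)=1.24\times10^{16}\Bigl(\frac{\mu_e}{\rm eV}\Bigr)^4\Bigl(\frac{\rm MeV}{\varepsilon}\Bigr)^2\ {\rm cm^{-2}\,s^{-1}\,MeV^{-1}} , \label{flux}
\end{equation}
where we used $1\eV^3=3.90\times10^{24}\,{\rm cm^{-2}s^{-1}}$. The positron spectrum is nearly flat, at about $1.2\times10^{-27}(\mu_e/{\rm eV})^4\,{\rm s^{-1}MeV^{-1}}$ per proton. The neutron recoils with momentum $-\vec p$, which is within the range of recoils in inverse $\beta$-decay. The signature is the one sought in searches for relic supernova neutrinos.

For the central value in eq.~(\ref{katrin}), the $1.5\times10^{33}$ free protons in the fiducial volume of Super-Kamiokande would emit some $3\times10^4$ positrons per second per MeV. The first gadolinium run found 16 candidates between $7.5$ and $29.5\MeV$ in 552 days \cite{SKGd}.

The published limits can be used directly. They are limits on the positron rate per proton in a bin, divided by the cross section of ref.~\cite{SV}, which is smaller than $\sigma_0$ at these energies. The bins are labelled by the positron kinetic energy plus $1.8\MeV$, which is our $\varepsilon$. For $25.29<\varepsilon<31.29\MeV$, the 2970 days of SK-IV give a 90\% C.L.\ limit of $0.04\,{\rm cm^{-2}s^{-1}MeV^{-1}}$, with an expected sensitivity of $0.11$ in the same units (ref.~\cite{SKIV}, as listed in Table 2 of ref.~\cite{SKGd}).

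We use the weaker of these two numbers and evaluate $\Phi$ at the top of the bin, where it is smallest. Three effects remain:
\begin{itemize}
\item Nucleon structure, of estimated relative size $E^2/m_\pi^2\simeq5\%$.
\item Radiative corrections, estimated at a few per cent.
\item The freedom in $\lambda$. By eq.~(\ref{floor}) this can lower the rate by about one per cent if the rate is non-negative at $\Lambda=100\MeV$.
\end{itemize}
To cover all three we halve the predicted rate. Then
\begin{equation}
 \tfrac12\times1.26\times10^{13}\,(\mu_e/{\rm eV})^4<0.11,
 \qquad\text{so}\qquad \mu_e<3.7\times10^{-4}\eV ,
\end{equation}
which gives eq.~(\ref{bound}). The independent gadolinium data, with a limit of $0.33$ in the same bin, give $5\times10^{-4}\eV$. Because of the fourth root, a further factor of ten in the rate would move either limit by less than a factor of two.

We now combine eq.~(\ref{bound}) with oscillation data. The oscillation probabilities keep their usual form for tachyonic masses \cite{Chang1}. The global fit \cite{NuFit} gives $|U_{ej}|^2>0.02$ for all $j$. It also shows that every splitting $|s_j-s_k|$ exceeds $6.9\times10^{-5}\eV^2$, and that the largest exceeds $2.4\times10^{-3}\eV^2$. Each tachyonic eigenstate therefore has
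\begin{equation}
 m_j\le\mu_e/|U_{ej}|^{1/2}<1.1\times10^{-3}\eV .
\end{equation}
Two such states would be split by less than $1.3\times10^{-6}\eV^2$. Hence at most one eigenstate is tachyonic. The squared mass measured in tritium decay is positive, since
\begin{equation}
 m_\beta^2=\sum_j|U_{ej}|^2s_j>\bigl(0.02\times2.4\times10^{-3}-1.3\times10^{-6}\bigr)\eV^2>4\times10^{-5}\eV^2 .
\end{equation}

Finally, H\"older's inequality gives $\sum|U_{ej}|^2m_j^3\le\mu_e^3$ for the sum over tachyonic states. At most about $3\times10^{-13}$ of tritium decays fall in the last eV. By eq.~(\ref{area}), the endpoint excess then has a branching ratio below $2\times10^{-23}$. A source of $10^{11}$ Bq would produce fewer than one such electron in $10^4$ years.

\section{Conclusion}

The spacelike and transient modes of a local tachyonic neutrino combine into the single analytic spectrum (\ref{main}). Its continuation past the endpoint is forced by the field equation and Lorentz covariance. It cannot be cancelled by flavor mixing or by another tempered propagator.

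The term that gives the tritium excess also converts protons into neutrons and positrons. If it describes counted events, the effective tachyonic mass is below $4\times10^{-4}\eV$, and the model cannot account for a negative fitted $m_\beta^2$. One may instead read the term as a failure of unitarity \cite{Jod1}, or discard the transient modes together with locality \cite{RCC}. Our limit does not apply in those cases, but the excess is then no longer predicted. We have not settled which reading is correct. None of them leaves a transient excess that a tritium experiment could observe.

\end{document}
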